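\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{restatemain}{Theorem~\ref{thm:main}}
\newtheorem*{restateconvex}{Theorem~\ref{thm:convex}}
\newtheorem*{restatewide}{Theorem~\ref{thm:wide}}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Relu}{ReLU}

\begin{document}

\title[Bounded decision regions of ReLU neural networks]{On convexity along rays and the bounded decision regions of ReLU neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:\R^n\to\R$ be computed by a ReLU network whose only hidden layer has $n+1$ neurons. Grigsby and Lindsey showed that, at a transversal threshold, each decision region of $F$ has at most one bounded connected component. We give a short, self-contained proof that applies to every threshold. Either $F$ is concave, or it is convex on all lines in some direction, or it is convex on all rays from some point, and in each case the conclusion for superlevel sets is immediate. As applications, we show that a decision region with a bounded component is convex, and that $n+k$ hidden neurons yield at most $2^{k-1}$ bounded components. This last bound is attained whenever $n+1\geq 2^{k-1}$.
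\end{abstract}

\maketitle

\section{Introduction}

A neural network $F:\R^n\to\R$ becomes a binary classifier once we fix a threshold $t\in\R$. The inputs it accepts and the inputs it rejects form its two \emph{decision regions},
\[
Y_F(t):=\{x\in\R^n : F(x)>t\},\qquad N_F(t):=\{x\in\R^n : F(x)<t\}.
\]
A bounded connected component of one of these regions is a part of the input space that the classifier has completely enclosed. It is natural to ask: \emph{How many such components can a network of a given size produce?}

For $n\geq2$, a ReLU network whose hidden layers have dimension at most $n$ produces none. See Beise--Dias Da Cruz--Schr\"oder \cite{BCS}, and also Hanin--Sellke \cite{HS} and Johnson \cite{Johnson}. Grigsby and Lindsey \cite[Thm.~6]{GL} settled the next case, that of one hidden layer of dimension $n+1$. Our purpose is to give a simpler proof of their theorem, in the following form.

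\begin{theorem}\label{thm:main}
For every ReLU network $F:\R^n\to\R^{n+1}\to\R$ and every $t\in\R$, each of $Y_F(t)$ and $N_F(t)$ has at most one bounded connected component.
\end{theorem}

The statement in \cite{GL} assumes that $t$ is \emph{transversal}, which excludes finitely many thresholds. The proof there uses the polyhedral complex cut out by the neurons. It locates a vertex in each bounded component, orients the edges in the direction of increasing $F$, and reaches a contradiction by showing that any two vertices of an arrangement of $n+1$ hyperplanes are adjacent. Degenerate layers are handled through the theorem on networks of width $n$. Working with the same complex, Brooks and Masden \cite{BM} later determined the possible homotopy types of the decision boundary for networks of this architecture that are generic and PL Morse.

The proof below needs none of these constructions or results. It uses only that $\Relu$ is convex and positively homogeneous. Set aside one neuron with positive output weight. If the other $n$ vanish at a point $z$, then they are linear along each ray from $z$, so $F$ is convex along that ray. This forces every bounded component of $Y_F(t)$ to contain $z$.

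Two of the ingredients have appeared before. Sorting neurons by the sign of the output weight is standard; Pan and Srikumar \cite[Thm.~1]{PS} use it to write $\{F\geq0\}$ as a union of convex polyhedra. Our choice of directions, away from the common zero of $n$ affine functions or else along the kernel of their linear part, is the one made in \cite[Lem.~1]{BCS} to show that $n$ open half-spaces cannot enclose a point. What we add is that, with one more neuron of the right sign, the network itself is convex in these directions.

The argument has two further consequences, which we have not seen in the literature. (For bounds on Betti numbers in general architectures, see \cite{EG}.)

\begin{theorem}\label{thm:convex}
If a decision region of a ReLU network $F:\R^n\to\R^{n+1}\to\R$ has a bounded connected component, then the region is convex. In particular, it has no other component.
\end{theorem}

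\begin{theorem}\label{thm:wide}
Let $k\geq1$. A decision region of a ReLU network $F:\R^n\to\R^{n+k}\to\R$ has at most $2^{k-1}$ bounded connected components. The bound is attained whenever $n+1\geq2^{k-1}$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and records one observation about convex functions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and a reader who wants only that theorem can stop there. Section~\ref{sec:app} contains the proofs of Theorems~\ref{thm:convex} and~\ref{thm:wide}.

\section{Networks and convex functions}\label{sec:prelim}

Throughout, $n\geq1$ and $\Relu(u):=\max\{0,u\}$.

\begin{definition}
A \emph{ReLU network} $F:\R^n\to\R^m\to\R$ is a function
\begin{equation}\label{eq:net}
F(x)=c+\sum_{i=1}^m a_i\Relu(\ell_i(x)),
\end{equation}
where $c,a_1,\ldots,a_m\in\R$ and $\ell_1,\ldots,\ell_m:\R^n\to\R$ are arbitrary affine functions.
\end{definition}

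The $i$th term of the sum is convex if $a_i\geq0$ and concave if $a_i\leq0$. Since $N_F(t)=Y_{-F}(-t)$ and $-F$ has the same architecture as $F$, it is enough to prove each theorem for $Y:=Y_F(t)$.

\begin{lemma}\label{lem:side}
Suppose $F$ is convex on a line or ray, and a point $x\in Y$ divides that line or ray into two pieces. Then one of the pieces lies in the component of $Y$ containing $x$.
\end{lemma}

\begin{proof}
Otherwise each piece contains a point where $F\leq t$. As $x$ lies between these points, convexity gives $F(x)\leq t$, a contradiction.
\end{proof}

\section{An obstruction to a second bounded component}\label{sec:main}

\begin{restatemain}
For every ReLU network $F:\R^n\to\R^{n+1}\to\R$ and every $t\in\R$, each of $Y_F(t)$ and $N_F(t)$ has at most one bounded connected component.
\end{restatemain}

\begin{proof}
If every $a_i\leq0$, then $F$ is concave, so $Y$ is convex and we are done. Otherwise, renumber so that $a_{n+1}>0$. The last term of \eqref{eq:net} is then convex. Consider the affine map
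\[
L:=(\ell_1,\ldots,\ell_n):\R^n\to\R^n.
\]

Case 1: $L$ is not invertible. Then every $x\in Y$ lies on a line along which $L$ is constant, and hence along which $F$ is convex. By Lemma~\ref{lem:side}, the component of $x$ contains a half-line. So no component is bounded.

Case 2: $L$ is invertible. Put $z:=L^{-1}(0)$. For $i\leq n$, $v\in\R^n$ and $s\geq0$,
\[
\Relu(\ell_i(z+sv))=s\,\Relu(\ell_i(z+v)).
\]
These terms are linear in $s$, so $F$ is convex on every ray from $z$. Let $S$ be a bounded component of $Y$, and let $x\in S$. If $x\neq z$, then $x$ divides the ray from $z$ through $x$ into the segment $[z,x]$ and a half-line. The half-line cannot lie in $S$, so by Lemma~\ref{lem:side} the segment does. Thus every bounded component contains $z$, and there is at most one.
\end{proof}

\begin{remark}\label{rem:affine}
Adding an affine function affects neither convexity nor concavity. The same proof therefore applies when the constant $c$ in \eqref{eq:net} is replaced by any affine function of $x$.
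\end{remark}

\section{Applications to topological expressiveness}\label{sec:app}

\subsection{The shape of a bounded component}

\begin{restateconvex}
If a decision region of a ReLU network $F:\R^n\to\R^{n+1}\to\R$ has a bounded connected component, then the region is convex. In particular, it has no other component.
\end{restateconvex}

\begin{proof}
Let $S$ be a bounded component of $Y$. If every $a_i\leq0$, we have already seen that $Y$ is convex. Otherwise we are in Case~2 above, and $z\in S$. Taking $\ell_1,\ldots,\ell_n$ as coordinates, we have $z=0$ and
\[
F=\max\{P,\;P+a_{n+1}\ell_{n+1}\},\qquad P(x):=c+\sum_{i=1}^n a_i\Relu(x_i).
\]
On the negative $x_1$--axis, $F\geq P=c$. This half-line cannot lie in $S$, so $c\leq t$. Moreover, $a_i<0$ for each $i\leq n$, since otherwise $F$ would be convex on the whole $x_i$--axis and Lemma~\ref{lem:side} would make $S$ unbounded. Hence $P$ is concave and $P\leq c\leq t$ everywhere. It follows that $Y=\{P+a_{n+1}\ell_{n+1}>t\}$. This is a superlevel set of a concave function, so it is convex.
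\end{proof}

\subsection{Wider hidden layers}

We now remove neurons of positive output weight one at a time, as in the decomposition of Pan and Srikumar \cite{PS}, until Theorem~\ref{thm:main} applies.

\begin{restatewide}
Let $k\geq1$. A decision region of a ReLU network $F:\R^n\to\R^{n+k}\to\R$ has at most $2^{k-1}$ bounded connected components. The bound is attained whenever $n+1\geq2^{k-1}$.
\end{restatewide}

\begin{proof}
Step 1: The upper bound. We allow $c$ to be affine and induct on $k$. The case $k=1$ is Remark~\ref{rem:affine}. Let $k\geq2$ and $m=n+k$. If every $a_i\leq0$, then $Y$ is convex, so assume $a_m>0$. Let $F_0$ be $F$ with its last term deleted, and put $F_1:=F_0+a_m\ell_m$. Each has $m-1$ neurons, and $F=\max\{F_0,F_1\}$. Therefore
\[
Y=Y_{F_0}(t)\cup Y_{F_1}(t).
\]
Every bounded component of $Y$ contains a component of $Y_{F_0}(t)$ or of $Y_{F_1}(t)$, which is then bounded as well. Since distinct components of $Y$ are disjoint, at most $2\cdot2^{k-2}$ of them are bounded.

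\medskip
Step 2: Sharpness. Let $v_0,\ldots,v_n$ be the vertices of an $n$--simplex, with barycentric coordinates $\beta_0,\ldots,\beta_n:\R^n\to\R$. Since $n+1\geq2^{k-1}$, we can choose $\epsilon_0,\ldots,\epsilon_n\in\{\pm1\}^{k-1}$ so that every sign vector occurs. Let $d_i$ be the number of positive entries of $\epsilon_i$, put $h_j:=\sum_i\epsilon_{ij}\beta_i$, and define
\[
F:=k+\sum_{j=1}^{k-1}\Relu(h_j)-\sum_{i=0}^n(k+d_i)\Relu(\beta_i).
\]
This network has $n+k$ neurons. At the vertices, $h_j(v_i)=\epsilon_{ij}$ and $F(v_i)=0$.

Put $D:=\sum_i\Relu(-\beta_i)\geq0$. From $\sum_i\beta_i=1$ we obtain
\begin{gather*}
\sum_i\Relu(\beta_i)=1+D,\qquad |h_j|\leq\sum_i|\beta_i|=1+2D,\\
\sum_i d_i\Relu(\beta_i)\geq\sum_i d_i\beta_i=\sum_j\frac{1+h_j}{2}.
\end{gather*}
Since $\Relu(h_j)=(|h_j|+h_j)/2$, it follows that
\[
F\leq\sum_{j=1}^{k-1}\frac{|h_j|-1}{2}-kD,
\]
and each of the $k-1$ summands is at most $D$. Hence $F\leq-D$ everywhere, and $F\leq-\frac12$ wherever some $h_j$ vanishes.

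Take any $t\in[-\frac12,0)$. On $Y_F(t)$ we have $D<\frac12$, so every $\beta_i>-\frac12$, and $Y_F(t)$ is bounded. It contains all the $v_i$ and no zero of any $h_j$. Vertices with different sign vectors therefore lie in different components, which gives $2^{k-1}$ bounded components.
\end{proof}

\end{document}
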